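\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\slg}{\mathfrak{sl}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\Jop}{\mathcal{J}}
\newcommand{\Sop}{\mathcal{S}}
\newcommand{\Fop}{\mathcal{F}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\FM}{FM^{\mathrm{W}}_{\kappa}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}
\title{First moments of KZ motives and rigidity of Pieri rules}
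\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belkale and Fakhruddin expressed the first moment of the weight
filtration of KZ motives for $\slg_m$ through the sums that occur in
the formulas of Jantzen and Andersen. We give a short proof of their
theorem. Its two sides are cocycles on the representation ring, and an
elementary rigidity statement reduces their equality to the cohomology
of a rank one local system on the thrice punctured line. No Pieri
formula for motives or Hodge polynomials is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak{g}=\slg_m$ with $m\ge2$, let $\lambda,\mu,\nu\in P^+$
be dominant integral weights and let $\kappa\in\Q^\times$. Building on
work of Schechtman--Varchenko and Looijenga \cite{SV,L}, Belkale,
Fakhruddin and Mukhopadhyay \cite{BFM} lifted the corresponding
Knizhnik--Zamolodchikov (KZ) local system to a family of motives. Its
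Hodge realisation $KZ_\kappa((\lambda,\mu),\nu^*)$ is a variation of
mixed Hodge structure whose rank is the Littlewood--Richardson
coefficient $c_{\lambda,\mu}^\nu$. The \emph{first moment} of its
weight filtration is the integer
\[
  \FM((\lambda,\mu),\nu^*)=\sum_a a\cdot\operatorname{rank}
  \operatorname{Gr}^{\mathrm W}_a KZ_\kappa((\lambda,\mu),\nu^*).
\]
In \cite{BF}, Belkale and Fakhruddin conjecture that this filtration
is governed by quantum groups at roots of unity. Their evidence at the
level of first moments rests on a closed formula for $\FM$. The
purpose of this article is to prove that formula more simply.

\subsection{Results}

Let $\RR$ be the character ring of $\slg_m$ with rational
coefficients, with the inner product $(\ ,\ )$ for which the
irreducible characters $\chi_\lambda$ are orthonormal. For any
integral weight $\xi$, let $\chi(\xi)\in\RR$ be given by Weyl's
character formula. Thus $\chi(\xi)=\sgn(w)\chi_\lambda$ if
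$w(\xi+\rho)=\lambda+\rho$ with $w\in W$ and $\lambda\in P^+$, and
$\chi(\xi)=0$ if $\xi+\rho$ is singular. For arbitrary integral
weights put $c_{\xi,\eta}^{\zeta}=(\chi(\xi)\chi(\eta),\chi(\zeta))$.
Let $s$ be the linear function taking the value $1$ on each simple
root.

\begin{theorem}[{\cite[Theorem 1.9]{BF}}]\label{t:main}
Let $\kappa\ge2$ be an integer. For all $\lambda,\mu,\nu\in P^+$,
\begin{align*}
\FM((\lambda,\mu),\nu^*)={}&s(\lambda+\mu-\nu)\,c_{\lambda,\mu}^\nu
+\sum_{\alpha\in R^+}\ \sum_{0<r\kappa<\pr{\lambda+\rho}{\alpha}}
   c_{\lambda-r\kappa\alpha,\mu}^\nu\\
&+\sum_{\alpha\in R^+}\ \sum_{0<r\kappa<\pr{\mu+\rho}{\alpha}}
   c_{\lambda,\mu-r\kappa\alpha}^\nu
-\sum_{\alpha\in R^+}\ \sum_{r<0\ \mathrm{or}\ r\kappa>\pr{\nu+\rho}{\alpha}}
   c_{\lambda,\mu}^{\nu-r\kappa\alpha},
\end{align*}
where $r$ runs over integers.
\end{theorem}

By a \emph{cocycle} we mean a symmetric bilinear map
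$E:\RR\times\RR\to\RR$ with $E(f,1)=0$ and
\begin{equation}\label{e:cocycle}
  E(f,g)g'+E(fg,g')=fE(g,g')+E(f,gg')\qquad(f,g,g'\in\RR).
\end{equation}
Equivalently, $fg+\epsilon E(f,g)$ is a commutative and associative
product modulo $\epsilon^2$, with unit $1$. The new ingredient of our
proof is the following rigidity statement; see Section
\ref{s:notation} for the notation.

\begin{proposition}\label{p:rigid}
Let $m\ge3$ and let $E$ be a cocycle. Suppose that, for all
$\lambda\in P^+$ and $1\le k<m$, the element
$E(\chi_\lambda,\chi_{\varpi_k})$ is a linear combination of the
$\chi_{\lambda+L_I}$ with $I$ admissible for $\lambda$, $|I|=k$,
$1\notin I$ and $m\in I$. Then $E=0$.
\end{proposition}

\subsection{Methods}

The proof in \cite{BF} begins with the motivic Pieri formula for
$\varpi_1$ \cite[Theorem 1.11]{BFM}, which is obtained from iterated
fibrations by curves. This is extended to the Hodge polynomials for
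all $\varpi_k$ in \cite[Section 4]{BF}, by means of a polynomial
identity for residues on a circle, a commutation relation and a
uniqueness lemma. Theorem \ref{t:main} is then extracted by
identifying a change of basis between two deformations of $\RR$.

We need none of these steps. Instead we apply Proposition
\ref{p:rigid} to the difference of the two sides. The Pieri
coefficients with $1\in I$ or $m\notin I$ are coefficients for
$\slg_{m-1}$, so induction leaves only one geometric computation, for
$\slg_2$ and in dimension one. Proposition \ref{p:rigid} is easy
because we use both $\varpi_1$ and its dual $\varpi_{m-1}$. When boxes
can be removed as well as added, every Pieri coefficient of $E$ is
forced to be independent of $\lambda$. As in \cite{BF}, the starting
point is the associativity theorem of \cite{BFM}, recalled in Section
\ref{s:assoc}.

Several ideas are borrowed. Combining associativity with induction on
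$m$ to determine Pieri coefficients goes back to
\cite[Section 11.3]{BFM}. Lemma \ref{l:cocycle}, the operators of
Section \ref{s:jantzen} and the computation in Lemma \ref{l:pieri} are
from \cite[Section 5]{BF}. Lemma \ref{l:adjoint} is essentially
\cite[Proposition 4.9]{AK}. We prove all three lemmas here; summing
over all roots, and not just the positive ones, shortens the last two.
Proposition \ref{p:rigid} is similar in spirit to the theorem of
Neshveyev and Tuset \cite{NT} that an invariant cocycle on the dual of
a quantum group is controlled by the components $\lambda+\mu$ and
$\lambda+\mu-\alpha_i$ of tensor products. We do not use that result.

\subsection{Organisation of the article}

Sections \ref{s:geom} and \ref{s:jantzen} treat the left and right
hand sides of Theorem \ref{t:main}. Proposition \ref{p:rigid} is
proved in Section \ref{s:rigid} and the theorem in Section
\ref{s:proof}.

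\subsection{Notation}\label{s:notation}

The weight lattice is $P=\Z^m/\Z(1,\dots,1)$, with standard generators
$L_1,\dots,L_m$, and $W=S_m$. The set $R$ of roots consists of the
$L_i-L_j$ with $i\ne j$, and $R^+$ of those with $i<j$. The invariant
form $\pr{\ }{\ }$ is normalised so that roots have square length $2$,
which identifies roots with coroots. We write $\alpha_i=L_i-L_{i+1}$,
$L_I=\sum_{i\in I}L_i$, $\varpi_k=L_{\{1,\dots,k\}}$ and
$\rho=\varpi_1+\dots+\varpi_{m-1}$. Note that $\varpi_{m-1}=-L_m$.

A set $I\subset\{1,\dots,m\}$ is \emph{admissible} for $\lambda\in P^+$
if $\lambda+L_I\in P^+$. Put
\[
  \Inv(I)=\{(i,j): i<j,\ i\notin I,\ j\in I\},\qquad
  h_{ij}=\pr{\lambda+\rho}{L_i-L_j}.
\]
For $x\in P$ let $a_x=\chi(x-\rho)$. Then $a_{wx}=\sgn(w)a_x$, the
$a_x$ with $x$ strictly dominant form a basis of $\RR$, and Weyl's
formula gives the Pieri rule in the form
\begin{equation}\label{e:pieri}
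  a_x\,\chi_{\varpi_k}=\sum_{|I|=k}a_{x+L_I}\qquad(x\in P).
\end{equation}
For $x=\lambda+\rho$ with $\lambda\in P^+$, the term indexed by $I$ is
$\chi_{\lambda+L_I}$ if $I$ is admissible and zero otherwise.

\section{The first moment cocycle}\label{s:geom}

\subsection{The KZ motives}\label{s:def}

We recall the definition of the fibre $M_\kappa(\lambda,\mu,\nu^*)$ of
$KZ_\kappa((\lambda,\mu),\nu^*)$ over the configuration $(0,1)$; see
\cite[Section 3.2]{BFM} or \cite[Section 7.3]{BF}. Assume
$c_{\lambda,\mu}^\nu\neq0$ and write
$\lambda+\mu-\nu=\beta_1+\dots+\beta_D$ as a sum of simple roots. Let
$U\subset\mathbb{A}^D$ be the complement of the hyperplanes $t_b=0$,
$t_b=1$ and $t_b=t_c$. Let $\ml$ be the rank one local system on $U$
defined by the master function
\[
  \prod_b t_b^{\pr{\lambda}{\beta_b}/\kappa}
  (t_b-1)^{\pr{\mu}{\beta_b}/\kappa}
  \prod_{b<c}(t_b-t_c)^{-\pr{\beta_b}{\beta_c}/\kappa}.
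\]
It comes from a finite cyclic cover of $U$, so it is pure of weight
$0$, with coefficients in a cyclotomic field $\Q(\mu_N)\subset\C$. The
group $\Sigma$ of permutations preserving $b\mapsto\beta_b$ acts on
$U$ and $\ml$. Choose a $\Sigma$-equivariant smooth projective
compactification of $U$ with simple normal crossings boundary. Let $V$
(resp.\ $V'$) be obtained from it by deleting the boundary components
along which the exponent of the master function is not a positive
(resp.\ nonnegative) integer. Then $M_\kappa(\lambda,\mu,\nu^*)$ is
the sign-isotypical part, for $\Sigma$, of the image of
\[
  H^D(V',j'_!\ml)\longrightarrow H^D(V,j_!\ml),
\]
where $j$ and $j'$ are the inclusions of $U$.

\subsection{Associativity}\label{s:assoc}

Let $P_\kappa^{\lambda,\mu,\nu}(t)=\sum_p\dim\operatorname{Gr}_F^p\,t^p$
be the Hodge polynomial of $M_\kappa(\lambda,\mu,\nu^*)$, taken for
the given embedding of $\Q(\mu_N)$. We use two facts from \cite{BFM},
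valid for every positive rational $\kappa$.
\begin{itemize}
\item The rule
$[\lambda]\star_\kappa[\mu]=\sum_\nu P_\kappa^{\lambda,\mu,\nu}(t)[\nu]$
defines a commutative and associative $\Z[t]$-algebra with unit $[0]$,
which becomes the representation ring at $t=1$ \cite[Theorem 1.4]{BFM}.
\item For $a>0$ prime to $N$, twisting the coefficients by
$\zeta_N\mapsto\zeta_N^a$ turns $M_\kappa$ into $M_{\kappa/a}$
\cite[Section 1.3]{BFM}.
\end{itemize}

\begin{lemma}\label{l:cocycle}
The bilinear map $\Phi$ defined by
$\Phi(\chi_\lambda,\chi_\mu)=\sum_\nu\FM((\lambda,\mu),\nu^*)\chi_\nu$
is a cocycle.
\end{lemma}

\begin{proof}
Reducing $\star_\kappa$ modulo $(t-1)^2$ shows that
$H_\kappa(\chi_\lambda,\chi_\mu)=\sum_\nu(P_\kappa^{\lambda,\mu,\nu})'(1)\chi_\nu$
is a cocycle. Its coefficients are the sums $\sum p\,h^{p,q}$ formed
from the Hodge numbers of $M_\kappa$. Complex conjugation of the
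coefficient field exchanges $h^{p,q}$ with $h^{q,p}$ and replaces
$\kappa$ by $\kappa^\dagger=\kappa/(N-1)$. Since the first moment is
$\sum(p+q)h^{p,q}$, we have $\Phi=H_\kappa+H_{\kappa^\dagger}$.
\end{proof}

\subsection{Reduction of the rank}

Let $\kappa\ge2$ be an integer. If $I$ is admissible for $\lambda$ and
$1\le k=|I|<m$, then $M_\kappa(\lambda,\varpi_k,(\lambda+L_I)^*)$ has
rank one. Denote its weight by $\wt(\lambda,I)$, so that
\begin{equation}\label{e:Phi}
  \Phi(\chi_\lambda,\chi_{\varpi_k})
  =\sum_{|I|=k,\ I\text{ admissible}}\wt(\lambda,I)\,\chi_{\lambda+L_I}.
\end{equation}

\begin{lemma}\label{l:levi}
If $I=\{1,\dots,k\}$, then $\wt(\lambda,I)=0$. For any other $I$:
\begin{enumerate}
\item if $m\notin I$, then $\wt(\lambda,I)$ equals the corresponding
weight for $\slg_{m-1}$, obtained by deleting the last coordinate of
$\lambda$;
\item if $1\in I$, the same holds on deleting the first coordinate of
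$\lambda$, removing $1$ from $I$ and renumbering.
\end{enumerate}
\end{lemma}

\begin{proof}
If $I=\{1,\dots,k\}$, then $D=0$ and $U$ is a point. In case (1) the
root $\alpha_{m-1}$ does not occur in $\varpi_k-L_I$, and in case (2)
the root $\alpha_1$ does not. The deletion therefore preserves $D$,
$\Sigma$ and every exponent of the master function. These data
determine the mixed Hodge structure of Section \ref{s:def}, up to an
extension of the coefficient field.
\end{proof}

\subsection{The case of $\slg_2$}

Let $\phi_\kappa(n)=1$ if $\kappa\mid n$, and $\phi_\kappa(n)=0$
otherwise.

\begin{lemma}\label{l:sl2}
If $m=2$ and $a\ge1$, then
$\wt(a\varpi_1,\{2\})=1+\phi_\kappa(a+1)-\phi_\kappa(a)$.
\end{lemma}

\begin{proof}
Here $U=\mathbb{P}^1\setminus\{0,1,\infty\}$, and the exponents at
$0,1,\infty$ are $a/\kappa$, $1/\kappa$ and $-(a+1)/\kappa$. Hence
$V'=V$, and this set is $U\cup\{0\}$ if $\kappa\mid a$ and $U$
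otherwise. The monodromy at $1$ is nontrivial. Recall that a
nontrivial rank one local system on $\mathbb{G}_m$ has no cohomology.

If $\kappa\mid a$, then $\ml$ extends to a local system $\bar\ml$ on
$V\cong\mathbb{G}_m$. The sequence
$0\to j_!\ml\to\bar\ml\to\bar\ml_0\to0$ gives
$H^1(V,j_!\ml)\cong\bar\ml_0$, of weight $0$. If $\kappa\mid a+1$,
then $\ml$ extends to $\bar\ml$ on $U\cup\{\infty\}\cong\mathbb{G}_m$.
The Gysin sequence gives $H^1(U,\ml)\cong\bar\ml_\infty(-1)$, of
weight $2$. In the remaining case all three local monodromies are
nontrivial, so $H^1_c(U,\ml)\cong H^1(U,\ml)$ is pure of weight $1$.
\end{proof}

\section{The Jantzen operator}\label{s:jantzen}

For any function $\phi:\Z_{\ge0}\to\Q$ define a linear operator
$\Jop_\phi$ on $\RR$ by
\begin{equation}\label{e:J}
  \Jop_\phi(a_x)=\sum_{\alpha\in R}\ \sum_{0<n<\pr{x}{\alpha}}
  \phi(n)\,a_{x-n\alpha}.
\end{equation}
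As $\alpha$ runs over all roots, replacing $x$ by $wx$ multiplies the
right hand side by $\sgn(w)$. So if we take \eqref{e:J} as the
definition for strictly dominant $x$, it holds for every $x\in P$. For
dominant $x$ only positive roots contribute. Also $\Jop_\phi(1)=0$,
because for $0<n<j-i$ the coordinates of $\rho-n(L_i-L_j)$ in
positions $i$ and $i+n$ are equal.

For a linear operator $\Fop$ on $\RR$ put
\[
  \partial\Fop(f,g)=\Fop(f)g+f\Fop(g)-\Fop(fg).
\]
If $\Fop(1)=0$ this is a cocycle, since both sides of
\eqref{e:cocycle} equal
$\Fop(f)gg'+f\Fop(g)g'+fg\Fop(g')-\Fop(fgg')$.

\subsection{The Pieri coefficients}

\begin{lemma}\label{l:pieri}
For $\lambda\in P^+$ and $1\le k<m$,
\[
  \partial\Jop_\phi(\chi_\lambda,\chi_{\varpi_k})
  =\sum_{|I|=k,\ I\ \mathrm{admissible}}\ \sum_{(i,j)\in\Inv(I)}
  \bigl(\phi(h_{ij})-\phi(h_{ij}-1)\bigr)\chi_{\lambda+L_I}.
\]
\end{lemma}

\begin{proof}
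Put $x=\lambda+\rho$. Each $x+\zeta$ with $\zeta\in W\varpi_k$ is
dominant, so \eqref{e:pieri} and \eqref{e:J} give
\[
  \Jop_\phi(a_x)\chi_{\varpi_k}-\Jop_\phi(a_x\chi_{\varpi_k})
  =\sum_{\alpha\in R^+}\sum_{\zeta\in W\varpi_k}
  \Bigl(\sum_{0<n<\pr{x}{\alpha}}-\sum_{0<n<\pr{x+\zeta}{\alpha}}\Bigr)
  \phi(n)\,a_{x+\zeta-n\alpha}.
\]
Fix $\alpha$ and let $h=\pr{x}{\alpha}$. The $\zeta$ orthogonal to
$\alpha$ contribute nothing. The others form pairs
$\zeta,\zeta+\alpha$ with $\pr{\zeta}{\alpha}=-1$. We have
$x+\zeta-(h-1)\alpha=s_\alpha(x+\zeta)$. Hence $\zeta$ contributes its
term $n=h-1$, which is $-\phi(h-1)a_{x+\zeta}$. (If $h=1$ there is no
such term, but then $a_{x+\zeta}=0$.) Likewise $\zeta+\alpha$
contributes minus its term $n=h$, which is $\phi(h)a_{x+\zeta}$. For
$\zeta=L_I$ and $\alpha=L_i-L_j$, the condition $\pr{\zeta}{\alpha}=-1$
says that $(i,j)\in\Inv(I)$. The displayed expression therefore equals
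the right hand side of the lemma.

For $\lambda=0$ the only admissible set is $\{1,\dots,k\}$, which has
no inversions. Thus $\Jop_\phi(\chi_{\varpi_k})=0$, and the displayed
expression is $\partial\Jop_\phi(\chi_\lambda,\chi_{\varpi_k})$.
\end{proof}

\subsection{The adjoint}

Write $\Jop_\kappa=\Jop_{\phi_\kappa}$.

\begin{lemma}\label{l:adjoint}
For $\nu\in P^+$ and $f\in\RR$,
\[
  (\Jop_\kappa f,\chi_\nu)=\sum_{\alpha\in R^+}\
  \sum_{r<0\ \mathrm{or}\ r\kappa>\pr{\nu+\rho}{\alpha}}
  \bigl(f,\chi(\nu-r\kappa\alpha)\bigr).
\]
\end{lemma}

\begin{proof}
Let $y=\nu+\rho$; we may take $f=a_x$ with $x$ strictly dominant. The
left hand side is the sum of $\sgn(w)\phi_\kappa(n)$ over the triples
$(w,\alpha,n)$ with $\alpha\in R$, $0<n<\pr{x}{\alpha}$ and
$w(x-n\alpha)=y$. Put $\beta=w\alpha$. The equation becomes
$wx=y+n\beta$, and then $\pr{x}{\alpha}=\pr{y}{\beta}+2n$. Summing
over $w$ first, we get
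\[
  \sum_{\beta\in R}\ \sum_{n>\max(0,\,-\pr{y}{\beta})}
  \phi_\kappa(n)\,(a_x,a_{y+n\beta}).
\]
The positive $\beta$ give the terms with $r<0$, and the negative
$\beta$ give those with $r\kappa>\pr{y}{\alpha}$.
\end{proof}

\section{Rigidity of Pieri rules}\label{s:rigid}

\begin{lemma}\label{l:gen}
Let $m\ge2$. A cocycle $E$ with $E(\,\cdot\,,\chi_{\varpi_k})=0$ for
all $k$ is zero.
\end{lemma}

\begin{proof}
By \eqref{e:cocycle}, the $g$ with $E(\,\cdot\,,g)=0$ form a unital
subalgebra, and the $\chi_{\varpi_k}$ generate $\RR$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rigid}]
For $\zeta\in W\varpi_k$ let $e(\lambda,\zeta)$ be the coefficient of
$\chi_{\lambda+\zeta}$ in $E(\chi_\lambda,\chi_{\varpi_k})$. We set
$e(\lambda,\zeta)=0$ unless $\lambda$ and $\lambda+\zeta$ are both
dominant. By Lemma \ref{l:gen} it suffices to show that $e=0$. The
hypothesis includes
\begin{equation}\label{e:hyp}
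  e(\,\cdot\,,L_j)=0\ \ (j\ne m),\qquad
  e(\,\cdot\,,-L_j)=0\ \ (j\ne1),\qquad
  e(\,\cdot\,,\varpi_k)=0 .
\end{equation}
The right hand side of \eqref{e:cocycle} is symmetric in $g$ and $g'$,
hence so is the left. Take $f=\chi_\lambda$, $g=\chi_{\varpi_k}$,
$g'=\chi_{\varpi_l}$ and compare coefficients of $\chi_\nu$. For all
$\lambda,\nu\in P^+$ we obtain
\begin{equation}\label{e:square}
  \sum\bigl(e(\lambda,\zeta)+e(\lambda+\zeta,\xi)\bigr)
  =\sum\bigl(e(\lambda,\xi)+e(\lambda+\xi,\zeta)\bigr),
\end{equation}
both sums being over the $(\zeta,\xi)\in W\varpi_k\times W\varpi_l$
with $\zeta+\xi=\nu-\lambda$. To list these pairs, note that
$L_I+L_J$ and $|I|+|J|$ together determine $I\cap J$ and $I\cup J$.

\smallskip\noindent
\emph{Step 1: translations.} Fix $\zeta=L_I$. The $\lambda$ for which
$\lambda$ and $\lambda+\zeta$ are dominant form the cone
$C_\zeta=\lambda_\zeta+P^+$, where $\lambda_\zeta$ is the sum of the
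$\varpi_i$ with $i\notin I$ and $i+1\in I$. We claim that if
$e(\,\cdot\,,L_j)=e(\,\cdot\,,-L_j)=0$ for some $j$, then
\begin{equation}\label{e:shift}
  e(\lambda,\zeta)=e(\lambda+L_j,\zeta)\qquad
  \text{whenever }\lambda,\ \lambda+L_j\in C_\zeta .
\end{equation}
Put $\xi=L_j$ if $j\in I$ and $\xi=-L_j$ otherwise. Then $\xi=L_J$
with $J\subset I$ or $J\supset I$, so $(\zeta,\xi)$ is the only pair
in $W\zeta\times W\xi$ with sum $\zeta+\xi$. As $e(\,\cdot\,,\xi)=0$,
equation \eqref{e:square} says that $e(\mu,\zeta)=e(\mu+\xi,\zeta)$
whenever $\mu,\mu+\xi\in C_\zeta$. This is \eqref{e:shift}.

\smallskip\noindent
\emph{Step 2: adding and removing one box.} By \eqref{e:hyp}, the
claim applies for $1<j<m$. A dominant weight $\mu$ with
$\pr{\mu}{L_1-L_m}=h$ is reached from $h\varpi_1$, through dominant
weights, by filling the rows $2,\dots,m-1$ of its Young diagram one
box at a time. Hence
\[
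  u(h)=e(\varpi_{m-1}+\mu,L_m)\quad\text{and}\quad
  v(h)=e(\varpi_1+\mu,-L_1)
\]
depend only on $h$. Set $u(-1)=v(-1)=0$. With $k=1$, $l=m-1$ and
$\nu=\lambda$, the pairs in \eqref{e:square} are the $(L_j,-L_j)$, and
by \eqref{e:hyp} what remains is
\[
  e(\lambda,L_m)+e(\lambda+\varpi_1,-L_1)
  =e(\lambda,-L_1)+e(\lambda+\varpi_{m-1},L_m).
\]
Since $m\ge3$, neither $h\varpi_1+L_m$ nor $h\varpi_{m-1}-L_1$ is
dominant. Taking $\lambda=h\varpi_1$ and $\lambda=h\varpi_{m-1}$
therefore gives
\[
  v(h)=v(h-1)+u(h),\qquad u(h-1)+v(h)=u(h)\qquad(h\ge0).
\]
Comparing these, $v(h-1)=-u(h-1)$ for all $h\ge0$. So $v=-u$ and
$2u(h)=u(h-1)$, whence $u=v=0$. Thus $e(\,\cdot\,,\pm L_j)=0$ for
every $j$.

\smallskip\noindent
\emph{Step 3: the remaining coefficients.} Now \eqref{e:shift} holds
for every $j$. Any Young diagram can be built one box at a time, so
$e(\,\cdot\,,L_I)$ has a constant value $e_I$ on $C_{L_I}$. Suppose
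$i\notin I$ and $i+1\in I$, and put $S=I\cup\{i\}$ and
$\lambda=\rho-\varpi_i$. A weight $\lambda+L_T$ is dominant unless
$i\notin T$ and $i+1\in T$. With $k=|I|$, $l=1$ and $\nu=\lambda+L_S$,
the pairs in \eqref{e:square} are the $(L_{S\setminus\{j\}},L_j)$ with
$j\in S$, and the equation reads
\[
  \sum_{j\in S,\ j\ne i}e_{S\setminus\{j\}}
  =\sum_{j\in S,\ j\ne i+1}e_{S\setminus\{j\}} .
\]
So $e_I$ is unchanged when $i+1\in I$ is replaced by $i$. Repeating
this gives $e_I=e_{\{1,\dots,k\}}$, which is zero by \eqref{e:hyp}.
\end{proof}

\section{The first moment formula}\label{s:proof}

\subsection{Proof of Theorem \ref{t:main}}

Define $\Sop(\chi_\lambda)=s(\lambda)\chi_\lambda$ and
$\Fop_\kappa=\Sop+\Jop_\kappa$. The coefficient of $\chi_\nu$ in
$\partial\Sop(\chi_\lambda,\chi_\mu)$ is
$s(\lambda+\mu-\nu)c_{\lambda,\mu}^\nu$. By \eqref{e:J} and Lemma
\ref{l:adjoint}, the three terms of
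$\partial\Jop_\kappa(\chi_\lambda,\chi_\mu)$ give the three sums in
the theorem, with their signs. So we must prove that the cocycle
$E=\Phi-\partial\Fop_\kappa$ is zero.

We have $s(\varpi_k-L_I)=\sum_{i\in I}i-\binom{k+1}{2}=|\Inv(I)|$.
Hence by \eqref{e:Phi} and Lemma \ref{l:pieri},
$E(\chi_\lambda,\chi_{\varpi_k})$ is a combination of the
$\chi_{\lambda+L_I}$ with $I$ admissible and $|I|=k$, with coefficients
\begin{equation}\label{e:error}
  \wt(\lambda,I)-\sum_{(i,j)\in\Inv(I)}
  \bigl(1+\phi_\kappa(h_{ij})-\phi_\kappa(h_{ij}-1)\bigr).
\end{equation}
This vanishes for $I=\{1,\dots,k\}$ by Lemma \ref{l:levi}.

We argue by induction on $m$. For $m=2$ the only other set is
$I=\{2\}$, where \eqref{e:error} vanishes by Lemma \ref{l:sl2}. So
$E=0$ by Lemma \ref{l:gen}. Let $m\ge3$. If $m\notin I$, no inversion
of $I$ involves $m$; if $1\in I$, none involves $1$. In either case
the deletion in Lemma \ref{l:levi} preserves both terms of
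\eqref{e:error}, which therefore vanishes by induction. Proposition
\ref{p:rigid} now gives $E=0$.\qed

\subsection{Further consequences}

\begin{remark}
The formula for any number of points \cite[Section 6.2]{BF} follows at
once. By \cite[Section 1.2]{BFM}, the Hodge polynomial of
$KZ_\kappa(\vec\lambda,\nu^*)$ is the coefficient of $[\nu]$ in
$[\lambda_1]\star_\kappa\dots\star_\kappa[\lambda_n]$. Put
$f_i=\chi_{\lambda_i}$. Differentiating at $t=1$ for $\kappa$ and
$\kappa^\dagger$ and adding, we find that $\FM(\vec\lambda,\nu^*)$ is
the coefficient of $\chi_\nu$ in
\[
  \sum_{i=2}^n\Phi(f_1\cdots f_{i-1},f_i)\,f_{i+1}\cdots f_n
  =\sum_{i=1}^n\Fop_\kappa(f_i)\prod_{j\ne i}f_j
   -\Fop_\kappa(f_1\cdots f_n).
\]
This is the identity that \cite[Section 6]{BF} compares with the sum
formulas of Jantzen and Andersen.
\end{remark}

\begin{remark}
The Pieri formula for Hodge polynomials \cite[Theorem 4.4]{BF} also
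comes out of the argument. Let $\kappa$ be a positive rational number.
For $h\ge2$ let $t^{p(h)}$ be the Hodge polynomial of the $\slg_2$
motive $M_\kappa((h-1)\varpi_1,\varpi_1,(h-2)\varpi_1)$, and choose
$\phi$ with $\phi(h)-\phi(h-1)=p(h)$. The proof of Lemma \ref{l:levi}
applies equally to Hodge numbers, so the induction above gives
$H_\kappa=\partial\Jop_\phi$. By Lemma \ref{l:pieri}, the rank one
motive $M_\kappa(\lambda,\varpi_k,(\lambda+L_I)^*)$ has Hodge
polynomial $\prod_{(i,j)\in\Inv(I)}t^{p(h_{ij})}$.
\end{remark}

\end{document}
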